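\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\SP}{\#\mathsf P}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title[Rounding with multiset tableaux]{A rounding algorithm from multiset
tableaux with applications to unlabeled graphs and the restriction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

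\begin{document}

\begin{abstract}
We prove that the number of unlabeled graphs on $n$ vertices is in $\SP$,
which answers a question of Pak. The same holds for the number of unlabeled
$k$-uniform hypergraphs with $n$ vertices and $m$ edges, and for the successive
differences that express the unimodality of these numbers in $m$. The proof
expands a character of $S_n$ in characters of polynomial rings, whose
multiplicities count multiset tableaux, and rounds the resulting array in two
ways. The algorithm also gives a $\SP$ rule for restricting to $S_n$ every
irreducible polynomial $GL_n$-module with regular highest weight.
\end{abstract}

\maketitle

\section{Introduction}

We use tableaux whose entries are multisets to carry out the division in
Burnside's lemma. The outcome is a formula for the number of unlabeled graphs
in which every term is a nonnegative integer that can be computed quickly.
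The same procedure applies to other multiplicities for the symmetric group.
The reader needs only the basic theory of symmetric functions; the notions from
complexity theory are recalled in Section~\ref{sec:SP}.

\medskip

The enumeration of graphs up to isomorphism goes back to Redfield, P\'olya and
Harary (see \cite{HP}). The number of unlabeled graphs on $n$ vertices is
\begin{equation}\label{eq:polya}
   u(n)=\sum_{\lambda\vdash n}\frac{2^{c(\lambda)}}{z_\lambda},
\end{equation}
where a permutation of cycle type $\lambda$ has $c(\lambda)$ orbits on pairs
and a centralizer of order $z_\lambda$. Wilf \cite{Wilf} conjectured that
$u(n)$ cannot be computed in time polynomial in $n$. Pak \cite{Pak} raised the
question of whether $u(n)$ has a combinatorial interpretation, in the sense of
belonging to the class $\SP$. That is, does $u(n)$ count objects that can be
written down and recognized in time polynomial in $n$?

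The two obvious approaches both meet an obstacle. The first is to count one
labeled graph from each isomorphism class. Canonical representatives can be
found in polynomial time for almost all graphs \cite{BES}, but the best
general bound we know of is Babai's quasipolynomial one \cite{Babai}. The
second is to use \eqref{eq:polya}. This shows that $n!\,u(n)$ is in $\SP$, but
its terms are not integers, and $\SP$ is not known to be closed under exact
division, even by $2$ (see \cite{IP}).

\medskip

Our starting point is the idea behind the insertion algorithm of Colmenarejo,
Orellana, Saliola, Schilling and Zabrocki \cite{COSSZ}. They read a monomial in
$n$ sets of variables as a word of length $n$ whose letters are multisets.
Inserting this word reflects the decomposition of the polynomial ring under
$S_n$, with multiplicities that count multiset tableaux (see also \cite{OZ}).
For the character of a polynomial ring, the analogue of \eqref{eq:polya}
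therefore has two useful features. Its total is an integer, because it counts
tableaux. Its partial sums can be computed quickly, because the character of a
set of words factors over cycles. A sum with these two features can be rounded
term by term without changing its total.

We transfer this to graphs by expanding $2^{c(\lambda)}$ in characters of
polynomial rings. This produces an array of rational numbers whose rows have
integer sums and whose columns sum to the terms of \eqref{eq:polya}. We round
the array once along its rows and once along its columns. The two results
differ by at most $1$ in each position, and the array has few enough positions
that one large term of \eqref{eq:polya} pays for all the negative differences.

In this way we prove that $u(n)$ is in $\SP$ (Theorem~\ref{thm:graphs}). We
then refine the result by the number of edges. The number $u_k(n,m)$ of
unlabeled $k$-uniform hypergraphs with $n$ vertices and $m$ edges is unimodal
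in $m$, and the standard proofs of this use linear algebra \cite{LW},
\cite[Chapter~5]{StaAC}. We show that the differences $u_k(n,m)-u_k(n,m-1)$
are in $\SP$ on the whole increasing half of the sequence, and hence so are
the numbers $u_k(n,m)$ (Theorem~\ref{thm:edges}). Digraphs, tournaments and
relations are treated in Corollary~\ref{cor:specht}.

A second application concerns the restriction problem, which asks for a
combinatorial interpretation of the multiplicities of irreducible
$S_n$-modules in an irreducible $GL_n$-module. Littlewood \cite{Lit} expressed
them by a plethysm. Positive rules are known for special shapes \cite{NPPS},
notably for highest weights with at most three columns \cite{Lee}, and the
multiplicities are known to lie in the quantum analogue of $\SP$ \cite{CHPPW}.
We prove that they are in $\SP$ for all regular highest weights
$\mu_1>\dots>\mu_n\geqslant0$, with $n$ part of the input
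(Theorem~\ref{thm:restriction}).

Several of our tools are familiar. Rounding by partial sums is folklore
(compare \cite{Knuth}). Interpolating one variable at a time is in the spirit
of the sum-check protocol \cite{LFKN}. Adding a large constant to remove signs
is standard in the theory of gap functions \cite{FFK}. What we add is the
array to which they can be applied together.

\medskip

Section~\ref{sec:notation} fixes notation and records the identity for
multiset tableaux that we need. Section~\ref{sec:rounding} describes the
rounding procedure, and Section~\ref{sec:rep} applies it to characters of
$S_n$. Graphs and hypergraphs are the subject of Section~\ref{sec:graphs}, and
the restriction problem is the subject of Section~\ref{sec:restriction}.

\section{Multiset tableaux and counting functions}\label{sec:notation}

Facts about symmetric functions that are used without proof can be found in
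\cite[Chapter~I]{Mac}.

\subsection{Partitions}
For $\lambda\vdash n$, let $\ell(\lambda)$ be the number of parts and let
$\sigma(\lambda)$ be the sum of the parts greater than $1$. A permutation of
cycle type $\lambda$ moves $\sigma(\lambda)$ points, so
\begin{equation}\label{eq:class}
   n!/z_\lambda\leqslant n^{\sigma(\lambda)}.
\end{equation}
There are $p(n)=e^{O(\sqrt n)}$ partitions of $n$, and $p(n)$ can be computed
in time polynomial in $n$. The irreducible $S_n$-module $S^\nu$ has character
$\chi^\nu$ and dimension $d_\nu$. We always assume $n\geqslant2$.

\subsection{Symmetric polynomials as characters}
Let $f\in\ZZ[x_1,\dots,x_n]$ be symmetric. Following \cite{OZ}, we regard $f$
as a class function on $S_n$: its value $f(\lambda)$ is obtained by
substituting the eigenvalues of a permutation matrix of cycle type $\lambda$.
For instance,
\begin{equation}\label{eq:H}
   \sum_{j\geqslant0}h_j(\lambda)\,t^j=\prod_{i}\frac1{1-t^{\lambda_i}}.
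\end{equation}
For $\nu\vdash n$, the multiplicity of $\chi^\nu$ in $f$ is
\[
   \mult_\nu(f)=\sum_{\lambda\vdash n}\frac{\chi^\nu(\lambda)f(\lambda)}{z_\lambda}.
\]
If $f$ is a permutation character, then $\mult_{(n)}(f)$ is the number of
orbits.

\subsection{Multiset tableaux}
Given $\alpha\in\NN^n$, take an alphabet with $\alpha_i$ letters of weight $i$
for $1\leqslant i\leqslant n$, and totally order the finite multisets over it.
A \emph{multiset tableau} is a semistandard tableau whose entries are such
multisets, the empty one included. Its weight is the sum of the weights of all
its letters. Let $v$ be an indeterminate, and put
\[
   y_i(\lambda)=\prod_{j}\frac1{1-v^{i\lambda_j}},\qquad
   y(\lambda)^\alpha=\prod_{i=1}^n y_i(\lambda)^{\alpha_i},\qquad
   \pi_j=\prod_{i=1}^n\frac1{(1-v^{ij})^{\alpha_i}}.
\]
Thus $y(\lambda)^\alpha$ is the graded character of the polynomial ring with
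$n$ variables for each letter. The next lemma is the character form of the
correspondence in \cite[Proposition~5.1]{COSSZ}.

\begin{lemma}\label{lem:multiset}
We have $y(\lambda)^\alpha=\pi_{\lambda_1}\pi_{\lambda_2}\cdots$, and
\[
   \sum_{\lambda\vdash n}\frac{\chi^\nu(\lambda)}{z_\lambda}\,y(\lambda)^\alpha
   =\sum_T v^{\wt(T)}\in\ZZ[[v]],
\]
where $T$ runs over the multiset tableaux of shape $\nu$.
\end{lemma}

\begin{proof}
The first identity interchanges two products. Next,
$\pi_j=\sum_M v^{j\wt(M)}$, summed over all multisets $M$. So $\pi_j$ is the
power sum $p_j$ in the variables $v^{\wt(M)}$. The left side of the second
identity is then the Schur function $s_\nu$ in these variables, and the right
side is its expansion over semistandard tableaux.
\end{proof}

\begin{example}
Let $n=2$ and $\nu=(2)$, and use a single letter $1$ of weight one. The sum is
$\frac12(1-v)^{-2}+\frac12(1-v^2)^{-1}$. Its coefficient of $v^2$ is
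$\frac32+\frac12=2$, and the two tableaux are the rows $(\emptyset,11)$ and
$(1,1)$.
\end{example}

\subsection{Combinatorial interpretations}\label{sec:SP}
Our inputs are lists of integers written in unary. We call a quantity
\emph{computable} if one algorithm produces it in time polynomial in the length
of the input. It may also depend on indices, which are strings of polynomial
length. An \emph{index set} is a set of such strings with computable
membership. A function of the input is in $\SP$ if it is the cardinality of an
index set.

A sum $\sum_{i\in I}a_i$ of computable nonnegative integers over an index set
is in $\SP$, since it counts the pairs $(i,j)$ with
$1\leqslant j\leqslant a_i$. In proving that an $\NN$-valued function is in
$\SP$, we may ignore finitely many inputs. More generally, we may ignore a set
of inputs, with computable membership, on which the function is computable.

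\begin{lemma}\label{lem:absorb}
Let $I$ be an index set, and let $X$, $a_i$ and $\beta_i$ be computable
integers with $a_i+\beta_i\geqslant0$ for $i\in I$. If $\sum_i\beta_i$ is
computable and at most $X$, then $X+\sum_i a_i$ is in $\SP$.
\end{lemma}

\begin{proof}
It equals $(X-\sum_i\beta_i)+\sum_i(a_i+\beta_i)$.
\end{proof}

\subsection{Explicit symmetric polynomials}\label{sec:explicit}
A symmetric $f\in\ZZ[x_1,\dots,x_n]$ of degree at most $D$ can be written
uniquely as $F(h_1,\dots,h_n)$. Here $F$ has integer coefficients and total
degree at most $D$. Let $f$ depend on the input, with $n$ and $D$ computable
and polynomially bounded. We call $f$ \emph{explicit} if $F$ can be evaluated
at any point of $\QQ^n$ in time polynomial in the lengths of the input and of
the point. The same is then true at points of $\QQ(v)^n$: clear denominators,
specialize $v$ to polynomially many integers, and interpolate.

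From values of $h_1,\dots,h_n$ one obtains the values of $e_1,\dots,e_n$, and
then of $h_j$ and $p_j$ for all $j\leqslant D$. This takes two inversions and
one logarithm of truncated power series. In particular, the Jacobi--Trudi
determinant shows that Schur polynomials are explicit.

\section{The rounding procedure}\label{sec:rounding}

\begin{definition}
A family $(x_a)_{a\in A}$ on a totally ordered index set is \emph{summable} if,
given $a$, both $x_a$ and $S_a=\sum_{a'<a}x_{a'}$ are computable.
\end{definition}

We verify this property as follows. Suppose that an element of $A$ is built by
polynomially many successive choices, each from a computable list. Suppose
also that, after any initial sequence of choices, the sum of $x_a$ over all
completions is computable. Then the family is summable in lexicographic order,
because $S_a$ is a sum of polynomially many such quantities.

\begin{definition}[Rounding procedure]
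The \emph{rounding} of a summable family of rational numbers is the family
$\widehat x_a=\fl{S_a+x_a}-\fl{S_a}$.
\end{definition}

The integer $\widehat x_a$ is computable and equals $\fl{x_a}$ or
$\fl{x_a}+1$. The sum of the $\widehat x_a$ telescopes to $\fl{\sum_a x_a}$.

\begin{example}
Rounding the rows of the first array below gives the second, and rounding its
columns gives the third:
\[
\begin{pmatrix}1/2&1/2\\1/3&2/3\end{pmatrix},\qquad
\begin{pmatrix}0&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
The column sums are $5/6$ and $7/6$. The unit lost by taking their floors
reappears in the one position where the two roundings differ.
\end{example}

\begin{prop}\label{prop:twoway}
Let $x(a,b)$, for $a\in A$ and $b\in B$, be an array of rational numbers whose
rows and columns are summable. Suppose that every row sum $\sum_b x(a,b)$ is an
integer. Then there are computable $\varepsilon(a,b)\in\{-1,0,1\}$ such that
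\[
   \sum_{a,b}x(a,b)=\sum_{b}\Big\lfloor\sum_a x(a,b)\Big\rfloor
   +\sum_{a,b}\varepsilon(a,b).
\]
\end{prop}

\begin{proof}
Rounding every row gives an array $x'$ with the same total as $x$. Rounding
every column gives an array $x''$ whose total is the first sum on the right.
Take $\varepsilon=x'-x''$.
\end{proof}

\section{Rounding and representation theory}\label{sec:rep}

We now construct an array whose total is $\mult_\nu(f)$. Its columns come from
the Murnaghan--Nakayama rule, and its rows come from interpolation.

\subsection{The columns}
A \emph{peeling} $b$ of $\nu\vdash n$ is a sequence, possibly empty, of rim
hooks removed successively from $\nu$, whose sizes weakly decrease and are at
least $2$. Let $\nu(b)$ be the shape that remains. Let $\lambda(b)\vdash n$
consist of the sizes of the hooks followed by ones, and let
$\operatorname{sgn}(b)$ be the product of the usual signs of the hooks. Write
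$B_\nu$ for the set of peelings. The Murnaghan--Nakayama rule says that
\begin{equation}\label{eq:MN}
   s_\nu=\sum_{b\in B_\nu}w_b\,p_{\lambda(b)},
   \qquad\text{where}\qquad
   w_b=\operatorname{sgn}(b)\,\frac{d_{\nu(b)}}{z_{\lambda(b)}}.
\end{equation}
For $\nu=(n)$ a peeling is just a partition $\lambda$, and its weight is
$1/z_\lambda$.

\begin{lemma}\label{lem:peel}
If $p_1,\dots,p_n$ are given computable values in $\QQ(v)$, then the family
$(w_b\,p_{\lambda(b)})_{b\in B_\nu}$ is summable.
\end{lemma}

\begin{proof}
For $j=n,n-1,\dots,2$, first choose the number $m_j$ of hooks of size $j$, and
then choose these hooks one at a time. Suppose that $m_j$ has been chosen,
that $i$ hooks of size $j$ have been removed, and that the shape $\kappa$
remains. Up to the sign accumulated so far, the sum over all completions is
\[
   \prod_{j'>j}\frac{(p_{j'}/j')^{m_{j'}}}{m_{j'}!}\cdot
   \frac{(p_j/j)^i\,(m_j-i)!}{m_j!}\cdot
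   [t^{m_j-i}]\;s_\kappa\big|_{p_j\mapsto tp_j,\ \ p_{j'}\mapsto0\ (j'>j)}.
\]
This is computable by Newton's identities, the Jacobi--Trudi determinant and
interpolation in $t$.
\end{proof}

\subsection{The rows}
Let $R$ be the ring of those elements of $\QQ(v)$ whose Laurent expansion at
$v=0$ has integer coefficients. The difference of any two of
$0,1,v,v^2,\dots$ is a unit of $R$. Hence Lagrange interpolation at
$1,v,\dots,v^d$ provides computable $\gamma_{d,j,e}\in R$ such that
\begin{equation}\label{eq:lagrange}
   Q(y)=\sum_{j,e=0}^d\gamma_{d,j,e}\,Q(v^j)\,y^e
   \qquad\text{whenever }\deg Q\leqslant d.
\end{equation}
Integer nodes would have introduced new denominators. From now on, put
$L=\lceil\log_2n\rceil$.

\begin{lemma}\label{lem:interp}
Let $n$ and $D$ be computable and polynomially bounded. There is an index set
$A=A(n,D)$ whose cardinality is computable and satisfies
\begin{equation}\label{eq:size}
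   |A|\leqslant(2L)^{4n}(1+D/n)^{6n},
\end{equation}
with the following property. Let $G\in R[y_1,\dots,y_n]$ have total degree at
most $D$, and suppose that $G$ can be evaluated on $\QQ(v)^n$ in polynomial
time. Then
\[
   G=\sum_{a\in A}c_a\,y^{\alpha(a)}
\]
for computable $c_a\in R$ and $\alpha(a)\in\{0,\dots,D\}^n$, and the terms of
this sum form a summable family at every computable point $y\in\QQ(v)^n$.
\end{lemma}

\begin{proof}
Divide the variables into $J=\lceil n/L\rceil$ blocks of sizes
$L_1,\dots,L_J\leqslant L$, and process the blocks in order. When we reach a
block, the current term has the form
\[
   c\,y^\alpha\cdot T_E\,G(\omega,y',y'').
\]
Here $y'$ is the present block and $y''$ consists of the later variables. The
earlier variables have been replaced inside $G$ by a list $\omega$ of powers
of $v$. The monomial $y^\alpha$ involves only the earlier variables, and
$c\in R$. The operator $T_E$ deletes the monomials of degree greater than $E$
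in $(y',y'')$. At the start, $c\,y^\alpha=1$ and $E=D$. We make three kinds of
choices.
\begin{enumerate}
\item Choose $d\in\{0,\dots,E\}$ and keep the part of degree $d$ in $y'$. It is
\[
   c\,y^\alpha\cdot[t^d]\,T_{E-d}\,G(\omega,ty',y''),
\]
where the truncation now refers to $y''$ alone.
\item For each variable $y_i$ of the block in turn, apply \eqref{eq:lagrange}
and choose a pair $(j,e)$. This multiplies $c\,y^\alpha$ by
$\gamma_{d,j,e}\,y_i^e$ and replaces $y_i$ by $v^j$ inside $G$.
\item Apply the identity $[t^d]Q(t)=\sum_{j=0}^D\gamma_{D,j,d}\,Q(v^j)$, which
holds for $\deg Q\leqslant D$, and choose $j$.
\end{enumerate}
The result has the required form for the next block, with $E-d$ in place of
$E$. After the last block we are left with a monomial times an element of $R$.
Let $A$ be the set of complete sequences of choices.

At every choice, the current term is the sum of the terms given by the
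available options. It is therefore the sum over all completions. Its value at
$y$ is found from $(D+1)^2$ values of $G$, by scaling the present block and
$y''$ with two scalars and interpolating in these scalars. This proves
summability.

Finally,
\[
   |A|=\sum_{d_1+\dots+d_J\leqslant D}\ \prod_{i=1}^J(D+1)(d_i+1)^{2L_i},
\]
which is computed by multiplying $J$ polynomials in one variable. By the
inequality of arithmetic and geometric means,
$|A|\leqslant(D+1)^{2J}(1+D/J)^{2LJ}$. Now \eqref{eq:size} follows from
$D+1\leqslant2^L(1+D/n)$, $\ 1+D/J\leqslant L(1+D/n)$, $\ J\leqslant n$ and
$LJ\leqslant2n$.
\end{proof}

\subsection{The rounding theorem}

\begin{theorem}\label{thm:round}
Let $f$ be an explicit symmetric polynomial in $n$ variables of degree at most
$D$. Let $\nu\vdash n$ and $A=A(n,D)$. There are computable
$\varepsilon(a,b)\in\{-1,0,1\}$ such that
\[
   \mult_\nu(f)=\sum_{b\in B_\nu}\fl{w_b\,f(\lambda(b))}
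   +\sum_{a\in A}\sum_{b\in B_\nu}\varepsilon(a,b).
\]
\end{theorem}

\begin{proof}
Write $f=F(h_1,\dots,h_n)$. Let $1+\eta_1(y)t+\dots+\eta_n(y)t^n$ be the
polynomial that takes the value $y_i$ at $t=v^i$ for $1\leqslant i\leqslant n$.
By Lagrange interpolation at $0,v,\dots,v^n$, each $\eta_j$ is an affine
function of $y$ with coefficients in $R$. So Lemma~\ref{lem:interp} applies to
\[
   G(y)=F(\eta_1(y),\dots,\eta_n(y)).
\]

We claim that
\begin{equation}\label{eq:eta}
   \eta_j(y(\lambda))\in h_j(\lambda)+v\,\ZZ[[v]]\qquad(1\leqslant j\leqslant n).
\end{equation}
Let $\rho_j(t)\in\ZZ[v][t]$ be the remainder of $t^j$ modulo
$t(t-v)\cdots(t-v^n)$. For $j\leqslant n$ it is $t^j$. For $j>n$ it is
divisible by $v^{j-n}$, because its coefficient of $t^e$ is a homogeneous
integer polynomial of degree $j-e$ in the nodes. Thus
$\sum_jh_j(\lambda)\rho_j(t)$ converges coefficientwise in $\ZZ[[v]]$. By
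\eqref{eq:H}, it takes the value $1$ at $0$ and the value $y_i(\lambda)$ at
$v^i$. This proves \eqref{eq:eta}. Consequently
$[v^0]\,G(y(\lambda))=f(\lambda)$.

Now define
\[
   x(a,b)=w_b\cdot[v^0]\Big(c_a\,y(\lambda(b))^{\alpha(a)}\Big).
\]
Taking the constant term of a rational function is linear and needs only
polynomial time. By Lemma~\ref{lem:interp}, column $b$ is summable, and its
sum is $w_bf(\lambda(b))$. By \eqref{eq:MN}, the total of the array is
$\mult_\nu(f)$.

Fix $a$ and take $\alpha=\alpha(a)$ in Lemma~\ref{lem:multiset}. The first
identity there, together with Lemma~\ref{lem:peel} for $p_j=\pi_j$, shows that
row $a$ is summable. The second shows that its sum is
$[v^0]\big(c_a\sum_Tv^{\wt(T)}\big)$. This is an integer because $c_a\in R$.
The theorem now follows from Proposition~\ref{prop:twoway}.
\end{proof}

\subsection{Characters concentrated at the identity}

\begin{cor}\label{cor:dominant}
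Let $f$ be explicit of degree at most $D$, and suppose that it is the
character of an $S_n$-module of dimension $d$. Suppose that, for all but
finitely many inputs,
\[
   d\geqslant8\,n!\,(n+1)^n\,|A(n,D)|
   \qquad\text{and}\qquad
   |f(\lambda)|\leqslant d\,(n+1)^{-3\sigma(\lambda)}
   \quad\text{for all }\lambda\vdash n.
\]
Then $\mult_\nu(f)$, with $\nu\vdash n$ added to the input, is in $\SP$.
\end{cor}

\begin{proof}
In Theorem~\ref{thm:round} the empty peeling contributes $\fl X$, where
$X=d_\nu d/n!$. A peeling $b$ that removes $\sigma\geqslant2$ cells satisfies
\[
   |w_b\,f(\lambda(b))|\leqslant X(n+1)^{-2\sigma},
\]
by \eqref{eq:class} and $d_{\nu(b)}\leqslant d_\nu$. It has at most $\sigma/2$
hooks, each determined by its size and its top row. After padding with zeros,
it is therefore a word of length $\sigma$ over $\{0,\dots,n\}$.

Enlarge $B_\nu$ to the set of all such words of lengths $0,2,3,\dots,n$, and
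let the new words contribute zero to both sums. The number $W$ of words is
computable and at most $2(n+1)^n$. In Lemma~\ref{lem:absorb}, take
$\beta=\lceil X(n+1)^{-2\sigma}\rceil$ for the floor term of a word of length
$\sigma\geqslant2$, and $\beta=1$ for each $\varepsilon(a,b)$. The sum of these
numbers is computable, and it is at most
\[
   X\sum_{\sigma\geqslant2}(n+1)^{-\sigma}+W+W|A|
   \leqslant\frac X6+\frac X2\leqslant\fl X.\qedhere
\]
\end{proof}

\section{Application: unlabeled graphs}\label{sec:graphs}

\begin{center}
\framebox{\begin{minipage}{0.82\textwidth}
In this section $k\geqslant2$ is \textbf{fixed} and $N=\binom nk$.
Implied constants depend only on $k$. Graphs are the case $k=2$.
\end{minipage}}
\end{center}

\subsection{The characters}
Let $P$ be a fixed symmetric function with integer coefficients and degree at
most $k$. Write $P=\sum_\delta P_\delta x^\delta$ in $n$ variables, and define
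symmetric polynomials $\Phi_m$ by
\begin{equation}\label{eq:Phi}
   \sum_{m\geqslant0}\Phi_m\,q^m
   =\prod_\delta\Big(\frac{1-q^2x^\delta}{1-qx^\delta}\Big)^{P_\delta}
   =\exp\sum_{j\geqslant1}P(x_1^j,\dots,x_n^j)\,\frac{q^j-q^{2j}}j.
\end{equation}

\begin{lemma}\label{lem:Phi}
The polynomial $\Phi_m$ is explicit of degree at most $km$. If $P$ is the
permutation character of an $S_n$-set $\Omega$, then $\Phi_m$ is the
permutation character of the $m$-subsets of $\Omega$.
\end{lemma}

\begin{proof}
The product in \eqref{eq:Phi} shows that $\Phi_m$ has integer coefficients and
degree at most $km$. Since $P(x_1^j,\dots,x_n^j)$ is a fixed polynomial in
$p_j,p_{2j},\dots,p_{kj}$, the exponential evaluates $\Phi_m$ in polynomial
time. At the eigenvalues of a permutation $g$ of type $\lambda$, the value of
$P(x_1^j,\dots,x_n^j)$ is the number of fixed points of $g^j$ in $\Omega$.
Hence
\begin{equation}\label{eq:orbits}
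   \sum_m\Phi_m(\lambda)\,q^m=\prod_O\big(1+q^{|O|}\big),
\end{equation}
where $O$ runs over the orbits of $g$ on $\Omega$.
\end{proof}

Unless stated otherwise, $\Omega$ is the set of $k$-subsets of
$\{1,\dots,n\}$. Its character is
\[
   P=\sum_j(-1)^je_jh_{k-2j},
\]
because this takes the value $[t^k]\prod_i(1+t^{\lambda_i})$ at $\lambda$.
Thus $u_k(n,m)=\mult_{(n)}(\Phi_m)$.

\subsection{Special case: all graphs on $n$ vertices}

\begin{theorem}\label{thm:graphs}
The number $u(n)$ of unlabeled graphs on $n$ vertices is in $\SP$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:round} with $k=2$, $f=\Phi_0+\dots+\Phi_N$, $D=2N$ and
$\nu=(n)$. Then $f(\lambda)=2^{c(\lambda)}$, and we obtain
\begin{equation}\label{eq:answer}
   u(n)=\left(\fl{\frac{2^{N}}{n!}}-p(n)\,|A|\right)
   +\sum_{\lambda\neq(1^n)}\fl{\frac{2^{c(\lambda)}}{z_\lambda}}
   +\sum_{a\in A}\sum_{\lambda\vdash n}\big(1+\varepsilon(a,\lambda)\big).
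\end{equation}
Every term is a computable integer, and all but the first are clearly
nonnegative. By \eqref{eq:size} we have $n!\,p(n)\,|A|=2^{O(n\log n)}$, while
$N=\binom n2$. So the first term is nonnegative for all large $n$.
\end{proof}

\begin{example}
For $n=4$ the terms of \eqref{eq:polya} are $\frac83,4,2,\frac43,1$. Their
floors sum to $10$, so the numbers $\varepsilon(a,\lambda)$ sum to
$u(4)-10=1$.
\end{example}

\subsection{Enumeration by edges}
For sparse hypergraphs the identity no longer gives the main term, and the
full strength of \eqref{eq:size} is needed. Put $A=A(n,km)$ and
\[
   x_\lambda=\frac{\Phi_m(\lambda)-\Phi_{m-1}(\lambda)}{z_\lambda}.
\]
Let $n'=\fl{n/L}$ if $m\leqslant nL$, and let $n'=n$ otherwise. Let
$\lambda^*=(n-n',1^{n'})$, where a zero part is omitted.

\begin{lemma}\label{lem:big}
If $n$ is large and $n/k\leqslant m\leqslant N/2$, then $X=x_{\lambda^*}$
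satisfies
\[
   X\geqslant4p(n)(|A|+1)
   \qquad\text{and}\qquad
   x_\lambda\geqslant-\frac X{4p(n)}\quad\text{for all }\lambda\vdash n.
\]
\end{lemma}

\begin{proof}
We use the following observation. If a permutation of type $\lambda$ fixes at
least $K\geqslant2m$ elements of $\Omega$, then
\begin{equation}\label{eq:positive}
   \Phi_m(\lambda)-\Phi_{m-1}(\lambda)\geqslant\binom Km-\binom K{m-1}
   \geqslant\frac1K\binom Km.
\end{equation}
Indeed, the coefficients of $(1-q)(1+q)^K$ are nonnegative up to degree $m$.
The other factors of \eqref{eq:orbits} have nonnegative coefficients and
constant term $1$.

\smallskip
\emph{Let $m\leqslant\epsilon N$}, where $\epsilon<1/e$ is a constant to be
chosen. Put $\Lambda=\log(N/m)$. The function $m\log(N/m)$ increases in this
range, so $m\Lambda\geqslant(n/k)\log(n-1)$. Since $n\leqslant km$, the bound
\eqref{eq:size} gives
\[
   \log\big(4p(n)(|A|+1)\big)=O(m+n\log\log n)=O(m)+o(m\Lambda).
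\]
If $x_\lambda<0$, then by \eqref{eq:positive} fewer than $2m$ elements of
$\Omega$ are fixed. An invariant $(m-1)$-subset consists of fixed elements and
at most $m/2$ other orbits. Hence
\[
   -x_\lambda\leqslant4^m\sum_{j\leqslant m/2}\binom Nj
   \leqslant4^m\Big(\frac{2eN}m\Big)^{m/2}
   =\exp\big(\tfrac12m\Lambda+O(m)\big).
\]
On the other hand, $K=\binom{n'}k$ is at least $2m$ for large $n$, and
$z_{\lambda^*}\leqslant n\cdot n'!$. So \eqref{eq:positive} yields
\[
   \log X\geqslant m\log(K/m)-n'\log n-O(\log n).
\]
For both choices of $n'$ we have $n'\log n=O(m)$. If $n'=n$, then $K=N$.
Otherwise $\log(N/K)=O(\log\log n)$ and $\Lambda\geqslant(1-o(1))\log n$. In
either case,
\[
   \log X\geqslant(1-o(1))\,m\Lambda-O(m).
\]
As $\Lambda\geqslant\log(1/\epsilon)$, both assertions follow once $\epsilon$
is small enough in terms of $k$. Fix such an $\epsilon$.

\smallskip
\emph{Let $m>\epsilon N$.} For large $n$ we have $\lambda^*=(1^n)$, and
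\[
   X\geqslant\frac1{N\,n!}\binom Nm\geqslant\frac{2^{\epsilon N}}{N\,n!}.
\]
Since $\log|A|=O(n\log n)$, the first assertion holds.

Let $g$ have type $\lambda\neq(1^n)$. For each point $i$ moved by $g$, the
$\binom{n-2}{k-1}$ sets that contain $i$ but not $g(i)$ are moved. Each set
arises from at most $k$ points. So for large $n$ the number $M$ of elements of
$\Omega$ moved by $g$ satisfies
\begin{equation}\label{eq:moved}
   M\geqslant\sigma(\lambda)(n-2)/k.
\end{equation}
Evaluate \eqref{eq:orbits} at $q=m/(N-m)\in[\epsilon,1]$. For $j\geqslant2$,
\[
   1+q^j\leqslant(1+q^2)^{j/2}\leqslant\theta^j(1+q)^j,
   \qquad\text{where }\theta=\frac{\sqrt{1+\epsilon^2}}{1+\epsilon}<1.
\]
Moreover, $\binom Nmq^m$ is the largest term in the expansion of $(1+q)^N$.
Therefore
\[
   \Phi_{m-1}(\lambda)\leqslant q^{-m}(1+q)^N\theta^M
   \leqslant(N+1)\binom Nm\theta^M.
\]
With \eqref{eq:class} and \eqref{eq:moved}, this gives
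\[
   -x_\lambda/X\leqslant N(N+1)\big(n\,\theta^{(n-2)/k}\big)^{\sigma(\lambda)}.
\]
The right side is exponentially small in $n$, whereas $p(n)=e^{O(\sqrt n)}$.
\end{proof}

\begin{theorem}\label{thm:edges}
For each fixed $k\geqslant2$, the following functions are in $\SP$:
\begin{enumerate}
\item the difference $u_k(n,m)-u_k(n,m-1)$, for
      $1\leqslant m\leqslant\frac12\binom nk$;
\item the number $u_k(n,m)$ of unlabeled $k$-uniform hypergraphs with $n$
      vertices and $m$ edges.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The Livingstone--Wagner theorem \cite{LW} states that a group acting on
$N$ points has at least as many orbits on $m$-subsets as on $(m-1)$-subsets
when $m\leqslant N/2$. So the difference is nonnegative. It is zero for $m=1$.
If $m\geqslant2$ and $n>km$, then replacing $n$ by $km$ only removes isolated
vertices, and it preserves the condition $m\leqslant N/2$. We may thus assume
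that $n/k\leqslant m\leqslant N/2$. Ignoring finitely many such pairs, we may
also assume that Lemma~\ref{lem:big} applies.

Theorem~\ref{thm:round} for $f=\Phi_m-\Phi_{m-1}$ gives
\[
   u_k(n,m)-u_k(n,m-1)=\fl X+\sum_{\lambda\neq\lambda^*}\fl{x_\lambda}
   +\sum_{a,\lambda}\varepsilon(a,\lambda).
\]
In Lemma~\ref{lem:absorb}, take $\beta=\lceil X/(4p(n))\rceil$ for each
$\fl{x_\lambda}$ and $\beta=1$ for each $\varepsilon(a,\lambda)$. The sum of
these numbers is computable and at most
$X/4+p(n)(|A|+1)\leqslant X/2\leqslant\fl X$.

(2) By complementation we may assume $m\leqslant N/2$. Then $u_k(n,m)$ is $1$
plus a sum of $m$ of the differences in (1).
\end{proof}

\subsection{Other multiplicities and other structures}

\begin{table}[ht]
\caption{Four families of labeled structures and their characters $f$.}
\label{tab:families}
\begin{tabular}{lll}
\toprule
Structures on $\{1,\dots,n\}$ & Character $f$ & Dimension\\
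\midrule
$k$-uniform hypergraphs & $\sum_m\Phi_m$ for $P=\sum_j(-1)^je_jh_{k-2j}$
   & $2^{\binom nk}$\\
$k$-ary relations & $\sum_m\Phi_m$ for $P=p_1^k$ & $2^{n^k}$\\
loopless digraphs & $\sum_m\Phi_m$ for $P=p_1^2-p_1$ & $2^{n(n-1)}$\\
tournaments & $\prod_{i<j}(1+x_ix_j)$ & $2^{\binom n2}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{cor}\label{cor:specht}
For each family in Table~\ref{tab:families}, the multiplicity of $S^\nu$ in
the permutation module on the labeled structures is in $\SP$ as a function of
$\nu$. In particular, the number of unlabeled structures is in $\SP$.
\end{cor}

\begin{proof}
In the first three rows the sum is over $0\leqslant m\leqslant|\Omega|$, and
Lemma~\ref{lem:Phi} shows that $f$ is explicit and is the stated character.

The last polynomial is the value at $q=1$ of the polynomial
\[
   \exp\sum_{j\geqslant1}(-1)^{j-1}e_2(x_1^j,\dots,x_n^j)\,q^j/j,
\]
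so it is explicit. If $g$ has an even cycle, then it fixes no tournament. It
also has the eigenvalues $1$ and $-1$, so $f$ vanishes. Otherwise $g$ fixes
$2^{c(\lambda)}$ tournaments. It then permutes a basis of $\bigwedge^2\CC^n$ in
$c(\lambda)$ cycles of odd length, so the determinant $f(\lambda)$ of $1+g$ on
this space is also $2^{c(\lambda)}$.

In every row, $0\leqslant f(\lambda)\leqslant2^{-M/2}f(1^n)$, where $M$ is the
number of subsets or tuples moved by $g$. The bound \eqref{eq:moved} holds for
tuples as well, and we take $k=2$ in the last two rows. Since
$\log|A|=O(n\log n)$, Corollary~\ref{cor:dominant} applies.
\end{proof}

\section{Application: the restriction problem}\label{sec:restriction}

\begin{center}
\framebox{\begin{minipage}{0.82\textwidth}
In this section the highest weight $\mu$ is \textbf{regular}, meaning that
$\mu_1>\mu_2>\dots>\mu_n\geqslant0$.
\end{minipage}}
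\end{center}

\medskip

Let $r_\mu^\nu=\mult_\nu(s_\mu)$. This is the multiplicity of $S^\nu$ in the
irreducible $GL_n$-module of highest weight $\mu$, restricted to the
permutation matrices. To apply Corollary~\ref{cor:dominant} we need a bound on
$s_\mu(\lambda)$ that is uniform in $\mu$.

\subsection{A character bound}
For a set $J=\{a_1<\dots<a_t\}$ of integers, put
\[
   V(J)=\prod_{i<j}\frac{a_j-a_i}{j-i}.
\]
By Weyl's formula, this is the dimension of an irreducible $GL_t$-module. Let
$(I_1,\dots,I_r)$ be an ordered set partition of $[t]=\{1,\dots,t\}$, and write
$a_I=\{a_i\mid i\in I\}$. Then
\begin{equation}\label{eq:V}
   \prod_e V(a_{I_e})
   =V(J)\,\prod_eV(I_e)\;{\prod_{i<j}}'\,\frac{j-i}{a_j-a_i},
\end{equation}
where the last product is over the pairs that lie in different blocks.

For positive integers $n_1,\dots,n_r$ with sum $n$, put
$E=\sum_{e<e'}n_en_{e'}$ and
\[
   Z(n_1,\dots,n_r)=2^{-E}\sum_{(I_1,\dots,I_r)}\ \prod_eV(I_e).
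\]
The sum is over the ordered set partitions of $[n]$ with $|I_e|=n_e$.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item For $r\geqslant2$ we have
      $Z(n_1,\dots,n_r)\leqslant Z(n_2,\dots,n_r)\leqslant1$.
\item If $n_1+\dots+n_r=t$ and every $n_e\leqslant t/100$, then
      $Z(n_1,\dots,n_r)\leqslant t!\,2^{-2t^2/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $I_1$ and let $J=[n]\setminus I_1$ and $t=|J|$. The last product in
\eqref{eq:V} is at most $1$. So the sum over the set partitions of $J$ is at
most $V(J)$ times the corresponding sum for $[t]$. The dual Cauchy identity,
with all variables equal to $1$, reads
\[
   \sum_{|J|=t}V(J)\,V([n]\setminus J)=2^{t(n-t)}.
\]
This proves the first inequality. Iterating it and using $Z(n_r)=1$ proves the
second.

(2) Let $I\subseteq[t]$ have size $j$. Then $V(I)$ counts the semistandard
tableaux with entries in $[j]$ of a shape inside the $j\times(t-j)$ rectangle.
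There are at most $\binom tj$ possibilities for each row, so
$V(I)\leqslant(et/j)^{j^2}$. The function $j\log_2(et/j)$ increases for
$j\leqslant t$, and therefore
\[
   \log_2\prod_eV(I_e)\leqslant t^2\,\frac{\log_2(100e)}{100}<0.09\,t^2.
\]
Also $E=\frac12(t^2-\sum_en_e^2)\geqslant0.495\,t^2$, and there are at most
$t!$ set partitions.
\end{proof}

\begin{prop}\label{prop:char}
There is an absolute constant $c>0$ such that, for every regular $\mu$ and
every $\lambda\vdash n$ with $t=n-\ell(\lambda)\geqslant1$,
\[
   |s_\mu(\lambda)|\leqslant t!\;2^{-ct\sqrt n}\,s_\mu(1^n).
\]
\end{prop}

\begin{proof}
Put $a_i=\mu_{n+1-i}+i-1$. Then $s_\mu(1^n)=V(\{a_1,\dots,a_n\})$, and
regularity gives $a_j-a_i\geqslant2(j-i)$ for $i<j$. Let
$\zeta_1=1,\zeta_2,\dots,\zeta_r$ be the distinct eigenvalues of a permutation
matrix of type $\lambda$, with multiplicities $n_1,\dots,n_r$. Thus
$n_1=\ell(\lambda)$ and $n_2+\dots+n_r=t$. Put
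\[
   \Pi=\prod_{e<e'}|\zeta_e-\zeta_{e'}|^{n_en_{e'}}.
\]

In the bialternant formula for $s_\mu$, take the Laplace expansion of the
numerator along groups of $n_1,\dots,n_r$ variables. Each minor, divided by the
Vandermonde determinant of its group, is a Schur polynomial up to sign. When
the variables of group $e$ all tend to $\zeta_e$, its absolute value tends to
$V(a_{I_e})$. By \eqref{eq:V},
\begin{equation}\label{eq:ratio}
   |s_\mu(\lambda)|\leqslant\frac1\Pi\sum_{(I_e)}\prod_eV(a_{I_e})
   \leqslant\frac{Z(n_1,\dots,n_r)}\Pi\;s_\mu(1^n).
\end{equation}

The factors of $\Pi$ with $e=1$ have product
$(\lambda_1\lambda_2\cdots)^{n_1}$. The square of the remaining product is the
absolute value of a nonzero algebraic integer that is fixed by every Galois
automorphism, so it is at least $1$. Let $j\geqslant1$ be the number of parts
of $\lambda$ greater than $1$. Then
\[
   \Pi\geqslant2^{jn_1},
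   \qquad\text{and}\qquad n_e\leqslant j\quad\text{for }e\geqslant2.
\]

If $j\geqslant t/100$, then $n_1\geqslant t/100$, and so
$n_1\geqslant n/101$. By Lemma~\ref{lem:Z}(1),
$Z/\Pi\leqslant2^{-tn/10100}$. If $j<t/100$, then the two parts of
Lemma~\ref{lem:Z} give $Z/\Pi\leqslant t!\,2^{-2t^2/5-n_1}$. Here
\[
   \tfrac25t^2+n_1\geqslant\tfrac15(t^2+n)\geqslant\tfrac25\,t\sqrt n.
\]
In both cases the proposition follows from \eqref{eq:ratio}.
\end{proof}

\subsection{The rule}

\begin{theorem}\label{thm:restriction}
The restriction coefficient $r_\mu^\nu$ is in $\SP$ as a function of $n$, a
regular highest weight $\mu$ of $GL_n$, and an arbitrary $\nu\vdash n$.
\end{theorem}

\begin{proof}
The polynomial $s_\mu$ is explicit of degree $D=|\mu|$.

Suppose first that $D\geqslant2^{n/20}$. The Murnaghan--Nakayama recurrence
gives the character table of $S_n$ in time $2^{O(n)}$, which is polynomial in
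the length of the unary input. So $r_\mu^\nu$ is computable from its
definition.

Now let $D<2^{n/20}$. Each $n$ admits finitely many such inputs, so we may
assume that $n$ is large. By \eqref{eq:size},
$\log_2|A|\leqslant0.3\,n^2+O(n\log n)$. Since $\mu$ is regular,
$s_\mu(1^n)\geqslant2^{\binom n2}$. This gives the first hypothesis of
Corollary~\ref{cor:dominant}. For the second, note that
$t=n-\ell(\lambda)\geqslant\sigma(\lambda)/2$. By
Proposition~\ref{prop:char},
\[
   \frac{|s_\mu(\lambda)|}{s_\mu(1^n)}
   \leqslant\big(n\,2^{-c\sqrt n}\big)^t
   \leqslant(n+1)^{-6t}\leqslant(n+1)^{-3\sigma(\lambda)}.\qedhere
\]
\end{proof}

\begin{remark}
Our interpretations are combinatorial in the sense of $\SP$, and the objects
counted are arithmetic in nature. In particular, \eqref{eq:answer} does not
select a graph from each isomorphism class, so it gives no isomorphism test.
It has superpolynomially many terms and leaves Wilf's conjecture untouched.
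Theorem~\ref{thm:round} holds for $s_\mu$ with $\mu$ arbitrary, but the last
step needs a term large enough to absorb the negative ones. For this reason we
do not settle the restriction problem for highest weights with repeated
entries.
\end{remark}

\end{document}
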